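\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,etoolbox,hyperref}
\numberwithin{equation}{section}

\title{Braided gauge transformations without triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\AtEndEnvironment{ex}{\null\hfill{\tiny$\blacksquare$}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trl}{\triangleright}
\newcommand{\trr}{\triangleleft}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
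\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ef}{\mathcal{E}^{\mathrm{fin}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\aut}[1]{\mathrm{aut}^{#1}_B(A)}
\newcommand{\sw}[2]{{#1}_{\scriptscriptstyle(#2)}}
\newcommand{\ad}[2]{{#1}_{\scriptscriptstyle\langle#2\rangle}}
\newcommand{\tr}[2]{{#1}^{\scriptscriptstyle[#2]}}

\begin{document}

\begin{abstract}
We study gauge transformations of noncommutative principal bundles as braided
derivations when no triangular symmetry is available. For every faithfully flat
Hopf--Galois extension and every finite dimensional bicovariant calculus on the
structure Hopf algebra, the vertical equivariant vector fields close under a braided
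commutator. For quantum principal bundles over quantum homogeneous spaces they are
Yetter--Drinfeld modules of braided derivations, and we classify such modules. For an
arbitrary Hopf algebra of symmetries we prove that the universal braided bialgebra of
gauge transformations is a Hopf algebra, and that it is compatible with twists. On
quantum flag manifolds the $R$-matrix braiding detects only the centre of the structure
Lie algebra, while the Yetter--Drinfeld braiding gives gauge algebras of classical size
for all full flags and for all flags of type $A$.
\end{abstract}

\maketitle
\tableofcontents
\parskip=.75ex
\allowdisplaybreaks[4]

\section{Introduction}

This paper is about finite and infinitesimal gauge transformations of a Hopf--Galois
extension $B=A^{coH}\subseteq A$. If these are only required to be equivariant
$B$-module maps, as in \cite{Brz}, there are too many of them. If they are required to
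be algebra maps, or derivations, there are usually too few. Aschieri, Landi and Pagani
\cite{ALP} found an intermediate notion for extensions that are equivariant under a
triangular Hopf algebra $(K,\sR)$. They proved that the vertical equivariant braided
derivations form a braided Lie algebra $\aut{\sR}$, whose enveloping algebra is a
braided Hopf algebra acting on $A$, and that both are compatible with Drinfeld twists
\cite[Prop.~7.2, Prop.~8.1, Cor.~8.2]{ALP}. When $H$ is a cotriangular quantum subgroup
of a Hopf algebra $A$, and $A$ carries the induced cotriangular structure, they
identified $\aut{\sR}$ with the vertical equivariant vector fields of a distinguished
bicovariant calculus on $A$ \cite[Thm.~7.3]{ALP}.

The theory has since been extended to $*$-structures \cite{ALP2}, to Atiyah sequences
\cite{ALP3} and, by Han, to the Lie algebroids of braided Ehresmann--Schauenburg Hopf
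algebroids \cite{Han}. In all these works the gauge Lie algebra needs a triangular
$\sR$, and this leaves out the bundles built from Drinfeld--Jimbo quantum groups. The
obstacle pointed out in \cite[\S1]{Han} is that the braiding which generalizes the one
of Woronowicz \cite{Wor} is defined over the noncommutative base algebra and not over
the ground field. Nor can one just take $\sR$ to be quasitriangular. We show that the
braided derivations then need not close under the braided commutator
(Example~\ref{ex:taft}), and that on quantum flag manifolds they reduce to the centre
of the structure Lie algebra (Proposition~\ref{prop:nogo}).

We remove the $R$-matrix from the theory. Our first result is that for gauge
transformations a braiding over $B$ is enough. On any faithfully flat Hopf--Galois
extension, with no symmetry at all, each finite dimensional bicovariant calculus on $H$
gives a finitely generated projective $B$-bimodule of operators on $A$. These operators
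obey a braided Leibniz rule, close under the braided commutator and satisfy the Jacobi
identity (Theorem~\ref{thm:lie}). Conversely, every module of vertical equivariant
braided derivations determines a calculus on $H$, and its braided commutator is the
bracket attached to that calculus (Proposition~\ref{prop:calc}).

Our main result on infinitesimal gauge transformations is Theorem~\ref{thm:hom}. It
extends \cite[Thm.~7.3]{ALP} from the cotriangular case and one calculus to all quantum
principal bundles over quantum homogeneous spaces and all finite dimensional bicovariant
calculi. For these bundles the braiding does exist over the ground field, because the
gauge algebras are Yetter--Drinfeld modules over $A$. In the faithfully flat case the
theorem also gives a converse: the finitely generated $B$-modules of braided gauge
derivations are in bijection with the finite dimensional bicovariant calculi on $H$. As
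an application we obtain gauge algebras of classical size for the $q$-monopole, for all
full quantum flag manifolds, and for all quantum flag manifolds of $GL(n)$.

For finite transformations we replace the enveloping algebra with a universal braided
bialgebra. Theorem~\ref{thm:hopf} states that it always has an antipode, for any Hopf
algebra of symmetries and with no flatness assumption. For $H$ with bijective antipode,
the invertibility theorem \cite[Thm.~6.2]{ALP} is the corresponding statement on
group-like elements. In the quasitriangular case the primitive elements are
$\aut{\sR}$, and in the triangular case the braided Hopf algebra of \cite{ALP} is, in
characteristic zero, a Hopf subalgebra.

Several ingredients are known. Sections of the adjoint bundle of a bicovariant calculus,
with their pointwise bracket, were proposed as infinitesimal gauge transformations by
\DJ ur\dj evi\'c \cite[\S6.1]{Dur}. What Section~\ref{sec:lie} adds is the realization
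of this bracket as a braided commutator of braided derivations. For $A=H$ that
realization goes back to \cite{Wor}; see \cite{AS,MO} for the Leibniz rule. The
Yetter--Drinfeld structure in Theorem~\ref{thm:hom} is of the induced type studied by
Flake, Laugwitz and Posur \cite{FLP}. Universal measuring bialgebras are due to Sweedler
\cite{Swe}, with braided versions in \cite{HLV,AGV} and a version relative to a
subalgebra in \cite{BCG}. In general they are not Hopf algebras, and the point of
Theorem~\ref{thm:hopf} is that the Galois condition provides the antipode.

Section~\ref{sec:basic} fixes the notation. Section~\ref{sec:lie} deals with extensions
without symmetry and Section~\ref{sec:der} with equivariant ones, in particular with
quantum homogeneous spaces. The gauge Hopf algebra and its twist deformations are in
Section~\ref{sec:hopf}, and the examples on quantum flag manifolds in
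Section~\ref{sec:ex}. The construction of the universal bialgebra is in the appendix.

\section{Basic definitions and notations}\label{sec:basic}

We work over a field $\kk$. All Hopf algebras that are given as data have a bijective
antipode $S$. We use Sweedler's notation, and write $H^+=\ker\eps$ and $m$ for
multiplication maps. The numbering of results in \cite{ALP} is that of the version of
March 2022.

\subsection{Hopf--Galois extensions and symbols}
Let $A$ be a right $H$-comodule algebra, with coaction $\delta(a)=\sw a0\ot\sw a1$ and
coinvariant subalgebra $B$. We always assume that $B\subseteq A$ is
\textbf{Hopf--Galois}, that is, that $\chi:A\ot_BA\to A\ot H$,
$a\ot_Ba'\mapsto a\sw{a'}0\ot\sw{a'}1$, is bijective. We use the translation map in the
form
$$
\vartheta(h)=\tr h1\ot_B\tr h2:=\chi^{-1}\big(1\ot S^{-1}(h)\big).
$$
Its standard properties \cite{Brz,Sch} then read $\tr h1\tr h2=\eps(h)1$ and
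\begin{gather}
\vartheta(\sw a1)\,\sw a0=a\ot_B1,\qquad
\sw{(\tr h1)}0\tr h2\ot\sw{(\tr h1)}1=1\ot h,\label{t1}\\
\sw{(\tr h1)}0\ot_B\tr h2\ot\sw{(\tr h1)}1=\vartheta(\sw h1)\ot\sw h2,\label{t2}\\
\tr h1\ot_B\sw{(\tr h2)}0\ot\sw{(\tr h2)}1=\vartheta(\sw h2)\ot S^{-1}(\sw h1).\label{t3}
\end{gather}
By the last two, $\vartheta$ is colinear for the diagonal coaction on $A\ot_BA$ and the
adjoint coaction
$$
\Ad(h)=\ad h0\ot\ad h1:=\sw h2\ot\sw h3S^{-1}(\sw h1).
$$

The next lemma is the familiar description of vertical maps (cf.\ \cite[\S5]{Brz}).

\begin{lem}\label{lem:symb}
The formulas
\begin{equation}\label{symb}
f_u(h)=u(\tr h1)\,\tr h2,\qquad u(a)=f_u(\sw a1)\,\sw a0
\end{equation}
give a bijection between right $B$-linear maps $u:A\to A$ and linear maps $f_u:H\to A$.
The map $u$ is $H$-colinear if and only if $f_u$ is colinear for $\Ad$.
\end{lem}
\begin{proof}
The two assignments are mutually inverse by \eqref{t1}. If $u$ is colinear, so is
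$f_u=m\circ(u\ot_B\id)\circ\vartheta$. If $f_u$ is colinear, then
$$
\delta(u(a))=f_u(\sw a3)\sw a0\ot\sw a4S^{-1}(\sw a2)\sw a1=u(\sw a0)\ot\sw a1 .
\qedhere
$$
\end{proof}

We call $f_u$ the \textbf{symbol} of $u$. We denote by $\cE$ the space of right
$B$-linear and $H$-colinear maps $u:A\to A$ with $u(1)=0$, that is, with $f_u(1)=0$. It
is a $B$-bimodule for $(bub')(a):=b\,u(b'a)$, and $f_{bub'}(h)=bf_u(h)b'$.

For $u\in\cE$ and $a\in A$ we set
\begin{equation}\label{ua}
D_au:A\to A,\qquad (D_au)(a'):=u(aa')-u(a)a' .
\end{equation}
This map is right $B$-linear and vanishes on $1$. From
$u(aa')=f_u(\sw a1\sw{a'}1)\sw a0\sw{a'}0$ we read off its symbol:
\begin{equation}\label{fua}
f_{D_au}(h)=f_u(\sw a1h)\,\sw a0,\qquad h\in H^+ .
\end{equation}

\subsection{Bicovariant calculi and associated modules}
By \cite{Wor}, bicovariant first order calculi on $H$ correspond to $\Ad$-stable left
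ideals $I\subseteq H^+$; the right ideal used there is $S^{-1}(I)$. We call such an $I$
a \textbf{calculus}. Its dimension is that of $\Lambda:=H^+/I$. This quotient is a
Yetter--Drinfeld module for left multiplication and $\Ad$, and thus
\begin{equation}\label{wor}
\mathsf c:\Lambda\ot\Lambda\to\Lambda\ot\Lambda,\qquad x\ot y\mapsto\ad x1y\ot\ad x0 ,
\end{equation}
is a comodule automorphism that satisfies the braid relation.

The algebra $A$ is faithfully flat as a left $B$-module if and only if it is so as a
right $B$-module \cite[Thm.~I]{Schn}. We then call the extension \textbf{faithfully
flat}. For a right comodule $X$ let $\Gamma(X):=\Hom^H(X,A)$ be the $B$-bimodule of
colinear maps. We recall, with its short proof, that $\Gamma$ is monoidal (see
\cite{Sch}).

\begin{lem}\label{lem:mon}
Let the extension be faithfully flat and let $X,Y$ be finite dimensional comodules. The
multiplication of $A$ induces bijections
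$$
A\ot_B\Gamma(X)\to\Hom(X,A),\qquad \Gamma(X)\ot_B\Gamma(Y)\to\Gamma(X\ot Y).
$$
Moreover, $\Gamma(X)$ is finitely generated projective as a left and as a right
$B$-module.
\end{lem}
\begin{proof}
Flatness and the bijectivity of $\chi$ give
$$
A\ot_B\Gamma(X)\simeq\Hom^H(X,A\ot_BA)\simeq\Hom^H(X,A\ot H)\simeq\Hom(X,A).
$$
It follows that $A\ot_B-$ turns the second map into the identification
$\Hom(X,\Hom(Y,A))\simeq\Hom(X\ot Y,A)$, so that map is bijective by faithful flatness.
Since also $\Gamma(\kk)=B$, the functor $\Gamma$ preserves duals. Thus $\Gamma(X)$ has a
left and a right dual bimodule, which is the last claim.
\end{proof}

\subsection{Equivariance and Yetter--Drinfeld modules}\label{sec:yd}
Let $K$ be any Hopf algebra, and let $\cC$ be the monoidal category of either left
$K$-modules or left $K$-comodules. An object of its centre $\cZ$ is an object $V$ of
$\cC$ together with isomorphisms
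$$
\sigma:V\ot X\to X\ot V,\qquad v\ot x\mapsto x_\sigma\ot v^\sigma ,
$$
natural in $X\in\cC$ and such that
$(x\ot y)_\sigma\ot v^\sigma=x_\sigma\ot y_\rho\ot v^{\sigma\rho}$. Here and below
$\rho,\nu$ label further copies of $\sigma$. The category $\cZ$ is braided by $\sigma$,
with $x_\sigma\ot(v\ot w)^\sigma=x_{\rho\sigma}\ot v^\sigma\ot w^\rho$ on tensor
products. If $X$ is a trivial object, $\sigma$ is the flip.

The objects of $\cZ$ are the \textbf{Yetter--Drinfeld modules}. In the case of comodules,
$V$ is a left $K$-comodule and a right $K$-module, with
\begin{equation}\label{yd}
\sw{(v\trr k)}{-1}\ot\sw{(v\trr k)}0=S^{-1}(\sw k3)\sw v{-1}\sw k1\ot\sw v0\trr\sw k2 ,
\qquad x_\sigma\ot v^\sigma=\sw x0\ot v\trr\sw x{-1}.
\end{equation}
A braiding of $\cC$, if there is one, makes $\cC$ a full subcategory of $\cZ$. For
modules over a quasitriangular $(K,\sR)$ one has
$x_\sigma\ot v^\sigma=\sR_\alpha\trl x\ot\sR^\alpha\trl v$, where
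$\sR=\sR^\alpha\ot\sR_\alpha$.

The extension $B\subseteq A$ is \textbf{equivariant} if $A$ is an algebra in $\cC$ and
$\delta$ is a morphism in $\cC$, with $H$ a trivial object. Then $B$ is a subobject of
$A$, and $\chi$ and $\vartheta$ are morphisms in $\cC$. Note that $A$ is not required to
be in $\cZ$.

\section{Quantum Lie algebras of gauge transformations}\label{sec:lie}

No symmetry is assumed in this section. The following is the definition of
\cite[\S6.1]{Dur}, adapted to our conventions and stated in terms of operators on $A$.

\begin{defi}\label{def:autI}
The infinitesimal gauge transformations relative to a calculus $I$ on $H$ are the
elements of
$$
\aut I:=\{u\in\cE\;|\;f_u(I)=0\}\simeq\Gamma(\Lambda).
$$
The bracket of $u,v\in\cE$ is the element $[u,v]\in\cE$ with symbol
\begin{equation}\label{br}
f_{[u,v]}:=u\circ f_v,\qquad\text{that is,}\qquad f_{[u,v]}(h)=f_u(\ad h1)f_v(\ad h0).
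\end{equation}
\end{defi}

The space $\aut I$ is a subbimodule of $\cE$. By \eqref{br} it is closed under the
bracket, which is a bimodule map $\aut I\ot_B\aut I\to\aut I$.

\begin{thm}\label{thm:lie}
Let $B\subseteq A$ be a faithfully flat Hopf--Galois extension, let $I$ be a calculus on
$H$ of finite dimension $d$, and let $\g=\aut I$.
\begin{enumerate}[(i)]
\item The bimodule $\g$ is finitely generated projective on both sides, and $A\ot_B\g$
is a free left $A$-module on $d$ generators.
\item There is a unique linear map $\Sigma_A:\g\ot_BA\to A\ot_B\g$,
$u\ot_Ba\mapsto a_\Sigma\ot_Bu^\Sigma$, such that
$$
u(aa')=u(a)a'+a_\Sigma\,u^\Sigma(a') .
$$
\item There is a unique linear map $\Sigma:\g\ot_B\g\to\g\ot_B\g$,
$u\ot_Bv\mapsto v_\Sigma\ot_Bu^\Sigma$, such that
$\Sigma_A(u\ot_Bf_v(h))=f_{v_\Sigma}(h)\ot_Bu^\Sigma$ for all $h\in H$. It is a bimodule
automorphism and satisfies the braid relation.
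\item The bracket is the braided commutator of operators on $A$:
\begin{equation}\label{comm}
[u,v]=u\circ v-v_\Sigma\circ u^\Sigma .
\end{equation}
It vanishes on $\ker(\id-\Sigma)$ and satisfies the Jacobi identity
\begin{equation}\label{jac}
[u,[v,w]]=[[u,v],w]+[v_\Sigma,[u^\Sigma,w]] .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:mon}. That lemma also shows that
$a\ot_Bu\mapsto a\,u(\cdot)$ identifies $A\ot_B\g$ with the right $B$-linear maps whose
symbol vanishes on $\kk1+I$. Since $I$ is a left ideal, $D_au$ is such a map by
\eqref{fua}. Moreover $D_a(ub)=D_{ba}u$. This proves (ii), with $\Sigma_A(u\ot_Ba)$
corresponding to $D_au$.

Under the same identification, by \eqref{fua} and the colinearity of $f_v$, the
condition in (iii) reads
\begin{equation}\label{Sigma}
f_{v_\Sigma}(x)\,f_{u^\Sigma}(y)=f_u(\ad x1y)\,f_v(\ad x0),\qquad x,y\in\Lambda .
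\end{equation}
Since $\g\ot_B\g\simeq\Gamma(\Lambda\ot\Lambda)$, this says that $\Sigma$ is
precomposition with the map $\mathsf c$ in \eqref{wor}. Hence $\Sigma$ exists, is unique
and is a bimodule automorphism. The braid relation on
$\g\ot_B\g\ot_B\g\simeq\Gamma(\Lambda^{\ot3})$ follows from that of $\mathsf c$.

For (iv) we apply the Leibniz rule to $v(a)=f_v(\sw a1)\sw a0$ and obtain
\begin{equation}\label{key}
u(v(a))=u(f_v(\sw a1))\,\sw a0+f_{v_\Sigma}(\sw a1)\,u^\Sigma(\sw a0)
=[u,v](a)+v_\Sigma(u^\Sigma(a)),
\end{equation}
where the second equality uses the colinearity of $u^\Sigma$. This is \eqref{comm},
which in turn shows that the bracket factors through $\id-\Sigma$. Composing
\eqref{comm} with $f_w$ gives
$$
u\circ v\circ f_w=[u,v]\circ f_w+v_\Sigma\circ u^\Sigma\circ f_w .
$$
By \eqref{br} these are the symbols of the three terms in \eqref{jac}.
\end{proof}

The last two properties in (iv) are the antisymmetry and the Jacobi identity of
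\cite[\S5]{Wor}, and they are what we mean by a quantum Lie algebra. For an involutive
braiding the first one implies $[u,v]=-[v_\Sigma,u^\Sigma]$, the antisymmetry of
\cite[Def.~5.1]{ALP}. The theorem applies for instance to the $SU_q(2)$-instanton bundle
of \cite{LPR}, with a four dimensional calculus on the structure quantum group.

\section{Braided derivations of equivariant extensions}\label{sec:der}

Let now $B\subseteq A$ be equivariant, with $\cC$ and $\cZ$ as in \S\ref{sec:yd}. In a
Leibniz rule a derivation is moved past an element of $A$. For this it is enough that
the derivations, rather than $A$, form an object of $\cZ$.

\begin{defi}\label{def:der}
A \textbf{module of gauge derivations} is an object $V$ of $\cZ$ with a morphism
$V\ot A\to A$, $v\ot a\mapsto v(a)$, in $\cC$, such that each map $v(\cdot)$ is
$H$-colinear, vanishes on $B$ and satisfies
\begin{equation}\label{leib}
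v(aa')=v(a)a'+a_\sigma\,v^\sigma(a') .
\end{equation}
\end{defi}

For $(K,\sR)$ quasitriangular, an example is the $K$-submodule
$\aut\sR\subseteq\Hom(A,A)$ of all the maps with these three properties, for the
braiding given by $\sR$ \cite[Lem.~5.6, Def.~7.1]{ALP}. Without triangularity it need
not be a Lie algebra.

\begin{ex}\label{ex:taft}
Let $\omega\in\mathbb C$ be a primitive $n$-th root of unity, $n\geq3$. Let $A=H$ be the
Taft algebra, with relations $g^n=1$, $x^n=0$, $gx=\omega xg$, and with
$\Delta g=g\ot g$, $\Delta x=x\ot1+g\ot x$. The $\mathbb Z_n$-grading $|g|=|x|=1$ makes
$\mathbb C\subseteq A$ equivariant for $K=\mathbb C\mathbb Z_n$. We take the $R$-matrix
with braiding $v\ot a\mapsto\omega^{-|v||a|}a\ot v$. The rule
$u(aa')=u(a)a'+\omega^{|a|}a\,u(a')$, with $u(x)=1$ and $u(g)=0$, respects the relations.
It defines a map of degree $-1$ which is colinear, as one checks on the generators. Thus
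$u\in\aut\sR$. Its braided commutator with itself is $(1-\omega^{-1})u^2$. This map
vanishes on $g$ and $x$ but not on $x^2$, since $u^2(x^2)=1+\omega$. It is therefore not
a braided derivation.
\end{ex}

\subsection{The calculus of a module of gauge derivations}
Let $V$ be as in Definition~\ref{def:der}. Taking $a'\in B$ in \eqref{leib} shows that
$v(\cdot)\in\cE$, and we write $f_v$ for its symbol. By \eqref{fua} the Leibniz rule is
equivalent to
\begin{equation}\label{leibs}
f_v(\sw a1h)\,\sw a0=a_\sigma\,f_{v^\sigma}(h),\qquad a\in A,\ h\in H^+ .
\end{equation}
Since $\vartheta$ is a morphism in $\cC$, so is the map $V\to A$, $v\mapsto f_v(h)$, for
each $h$. The naturality of $\sigma$ then gives, for $u,v\in V$,
\begin{equation}\label{nat}
f_v(h)_\sigma\ot u^\sigma=f_{v_\sigma}(h)\ot u^\sigma .
\end{equation}

\begin{prop}\label{prop:calc}
Let $V$ be a module of gauge derivations of an equivariant Hopf--Galois extension. Then
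$$
I_V:=\{h\in H^+\;|\;f_v(h)=0\text{ for all }v\in V\}
$$
is a calculus on $H$. The elements of $V$ act by operators in $\aut{I_V}$, and as
operators on $A$
\begin{equation}\label{commV}
u\circ v-v_\sigma\circ u^\sigma=[u,v]\in\aut{I_V},\qquad u,v\in V .
\end{equation}
If the extension is faithfully flat and $I_V$ is finite dimensional, the map
$V\ot V\to\aut{I_V}\ot_B\aut{I_V}$ intertwines $\sigma$ and $\Sigma$.
\end{prop}
\begin{proof}
The space $I_V$ is an intersection of $\Ad$-subcomodules. If $h\in I_V$, then
\eqref{leibs} gives $f_v(\sw a1h)\sw a0=0$ for all $a$. Hence $f_v(gh)=0$ for all
$g\in H$, by Lemma~\ref{lem:symb}, and $I_V$ is a left ideal. By \eqref{leib} and
\eqref{nat}, the computation \eqref{key} holds with $\sigma$ in place of $\Sigma$; this
proves \eqref{commV}. Finally, \eqref{leibs} for $u$, with $a=f_v(x)$ and $h=y$, becomes
by \eqref{nat}
$$
f_u(\ad x1y)f_v(\ad x0)=f_{v_\sigma}(x)f_{u^\sigma}(y),
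$$
which is \eqref{Sigma}.
\end{proof}

In particular the braided commutator depends only on the two operators, and not on $K$
or $\sR$. For quasi-commutative algebras the inclusion into $\aut{I_V}$ is an equality.

\begin{prop}\label{prop:qc}
Let $(K,\sR)$ be quasitriangular and let $V=\aut\sR$. Suppose there is a linear form $r$
on $H\ot H$ such that, for all $a,z\in A$,
$$
(\sR_\alpha\trl a)(\sR^\alpha\trl z)=\sw z0\sw a0\,r(\sw a1\ot\sw z1).
$$
Then $\aut\sR=\aut{I_V}$. If $H$ is commutative and $r=\eps\ot\eps$, then
$\aut\sR=\aut I$ for the classical calculus $I=(H^+)^2$.
\end{prop}
\begin{proof}
The space $\cE$ is a $K$-submodule of $\Hom(A,A)$, with $f_{k\trl u}(h)=k\trl f_u(h)$.
For $u\in\cE$, condition \eqref{leibs} thus reads
$$
f_u(\sw a1h)\sw a0=f_u(\ad h0)\,r(\sw a1\ot\ad h1)\,\sw a0 .
$$
By Lemma~\ref{lem:symb} it holds if and only if $f_u$ vanishes on the span
$N\subseteq H^+$ of the elements $gh-r(g\ot\ad h1)\ad h0$, with $g\in H$ and $h\in H^+$.
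Hence $N\subseteq I_V$, and
$$
V\subseteq\aut{I_V}\subseteq\{u\in\cE\;|\;f_u(N)=0\}=V .
$$
For $r=\eps\ot\eps$ one has $N=(H^+)^2$.
\end{proof}

\subsection{Bundles over quantum homogeneous spaces}\label{sec:hom}
Let $\pi:A\to H$ be a surjective map of Hopf algebras, and assume that $B\subseteq A$ is
Hopf--Galois for $\delta=(\id\ot\pi)\circ\Delta$. The coproduct makes the extension
equivariant, with $\cC$ the category of left $A$-comodules. In this subsection the
Sweedler indices on elements of $A$ refer to the coproduct.

Let $\Ef\subseteq\cE$ be the subbimodule of maps whose symbol has finite rank. For
$u\in\Ef$ and $a\in A$ we define
\begin{equation}\label{str}
\sw u{-1}\ot f_{\sw u0}(h):=\Delta(f_u(h)),\qquad
(u\trr a)(a'):=S^{-1}(\sw a2)\,(D_{\sw a1}u)(a') .
\end{equation}
For a calculus $J$ on $A$, the right-invariant vector fields form the space
$$
\mathfrak X_J:=\{(\xi\ot\id)\circ\Delta\;|\;\xi\in A^*,\ \xi(1)=0,\ \xi(J)=0\}.
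$$

\begin{thm}\label{thm:hom}
Let $B\subseteq A$ be a Hopf--Galois extension defined by a surjective map of Hopf
algebras $\pi:A\to H$.
\begin{enumerate}[(i)]
\item With the structure \eqref{str}, $\Ef$ is a module of gauge derivations. It is
universal: for any module of gauge derivations $V$, the map $v\mapsto v(\cdot)$ is a
morphism $V\to\Ef$ of Yetter--Drinfeld modules.
\item For each finite dimensional calculus $I$ on $H$, the space $\aut I$ is a
Yetter--Drinfeld submodule of $\Ef$. It is closed under the braided commutator
$u\circ v-v_\sigma\circ u^\sigma$. This commutator is $A$-colinear, vanishes on
$\ker(\id-\sigma)$ and satisfies \eqref{jac} with $\sigma$ in place of $\Sigma$.
\item For each finite dimensional calculus $J$ on $A$, the image $\pi(J)$ is a calculus
on $H$. The space $B\ot\mathfrak X_J$ acts faithfully on $A$, and its right $B$-linear
elements are exactly those of $\aut{\pi(J)}$.
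\item If the extension is faithfully flat, $I\mapsto\aut I$ is a bijection from the
finite dimensional calculi on $H$ onto the Yetter--Drinfeld submodules of $\Ef$ that are
finitely generated left $B$-submodules.
\end{enumerate}
\end{thm}
\begin{proof}
(i) For $u\in\Ef$ write $\Delta(f_u(h))=\sum_je_j\ot f_j(h)$, with finitely many
linearly independent $e_j\in A$. Each $f_j$ is the composition of $f_u$ with a map
$(\xi\ot\id)\circ\Delta$, $\xi\in A^*$, and these maps are $H$-colinear. Thus $f_j$ is
the symbol of an element of $\Ef$, and the first formula in \eqref{str} defines a
coaction. The evaluation is $A$-colinear, since $u(a)=f_u(\pi(\sw a2))\sw a1$ gives
$$
\Delta(u(a))=\sw u{-1}\sw a1\ot f_{\sw u0}(\pi(\sw a3))\sw a2
=\sw u{-1}\sw a1\ot\sw u0(\sw a2).
$$

The map $u\trr a$ is right $B$-linear and vanishes on $1$. It is $H$-colinear:
\begin{align*}
\delta\big((u\trr a)(a')\big)
&=S^{-1}(\sw a4)\,(D_{\sw a1}u)(\sw{a'}1)\ot\pi\big(S^{-1}(\sw a3)\sw a2\sw{a'}2\big)\\
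&=(u\trr a)(\sw{a'}1)\ot\pi(\sw{a'}2).
\end{align*}
By \eqref{fua} its symbol is
\begin{equation}\label{fact}
f_{u\trr a}(h)=S^{-1}(\sw a3)\,f_u(\pi(\sw a2)h)\,\sw a1,\qquad h\in H^+ .
\end{equation}
This formula shows that $u\trr a\in\Ef$ and that $\trr$ is a right action. Applying
$\Delta$ to it we get
\begin{align*}
\Delta(f_{u\trr a}(h))
&=S^{-1}(\sw a5)\sw u{-1}\sw a1\ot S^{-1}(\sw a4)f_{\sw u0}(\pi(\sw a3)h)\sw a2\\
&=S^{-1}(\sw a3)\sw u{-1}\sw a1\ot f_{\sw u0\trr\sw a2}(h),
\end{align*}
which is the compatibility condition in \eqref{yd}. The Leibniz rule \eqref{leib} holds
because
$$
\sw a2\,(u\trr\sw a1)(a')=\sw a3S^{-1}(\sw a2)\,(D_{\sw a1}u)(a')=(D_au)(a').
$$

Let $V$ be any module of gauge derivations. The colinearity of $v\mapsto f_v(h)$ reads
$\Delta(f_v(h))=\sw v{-1}\ot f_{\sw v0}(h)$. Applying $\id\ot\eps$ shows that $f_v$ has
finite rank, and the same identity then says that $V\to\Ef$ is colinear. The Leibniz
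rule of $V$ gives
$$
S^{-1}(\sw a2)(D_{\sw a1}v)(a')=S^{-1}(\sw a3)\sw a2\,(v\trr\sw a1)(a')=(v\trr a)(a'),
$$
so that $V\to\Ef$ is also $A$-linear.

(ii) A symbol that vanishes on $I$ has finite rank. The condition $f_u(I)=0$ is
preserved by the coaction, and also by the action, by \eqref{fact} and since $I$ is a
left ideal. By \eqref{commV} the braided commutator is the bracket \eqref{br}, under
which $\aut I$ is closed. It is colinear because $u\ot v\mapsto u(f_v(h))$ is colinear
for each $h$. Antisymmetry and the Jacobi identity follow from \eqref{commV} as in the
proof of Theorem~\ref{thm:lie}.

(iii) Since $\pi$ is a surjective Hopf algebra map, $\pi(J)$ is an $\Ad$-stable left
ideal of finite codimension in $H^+$. Every linear map $u:A\to A$ is of the form
$u(a)=\phi_u(\sw a1)\sw a2$ for a unique $\phi_u:A\to A$, namely
$\phi_u(a)=u(\sw a1)S(\sw a2)$. These two formulas show that $u$ is $H$-colinear if and
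only if $\phi_u(A)\subseteq B$. Thus $B\ot\mathfrak X_J$ is identified with the space of
colinear maps $u$ such that $u(1)=0$ and $\phi_u(J)=0$. Its right $B$-linear elements
are the $u\in\cE$ with $\phi_u(J)=0$. For any $u\in\cE$ we have, in terms of the adjoint
coaction of $A$,
\begin{align*}
\phi_u(a)&=f_u(\pi(\sw a2))\,\sw a1S(\sw a3)=f_u(\pi(\ad a0))\,S(\ad a1),\\
f_u(\pi(a))&=u(\sw a2)\,S^{-1}(\sw a1)=\phi_u(\ad a0)\,\ad a1 .
\end{align*}
As $J$ is $\Ad$-stable, $\phi_u(J)=0$ if and only if $f_u(\pi(J))=0$.

(iv) By Lemma~\ref{lem:mon}, $\aut I$ is finitely generated and the common kernel in
$H^+$ of its symbols is $I$. So the map is well defined and injective. Let $M$ be a
submodule as in the statement. The calculus $I:=I_M$ of Proposition~\ref{prop:calc} is
the common kernel in $H^+$ of the symbols of finitely many generators. Hence $\Lambda$
is finite dimensional, and
$$
M\subseteq\aut I\simeq\Gamma(\Lambda)=A\,\square_H\,\Lambda^*\subseteq A\ot\Lambda^* .
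$$
Applying $\kk\ot_A-$ to $\chi$ gives $H\simeq A/B^+A$. Takeuchi's theorem
\cite[Thm.~1]{Tak}, with left and right interchanged, then states that the cotensor
product $N\mapsto A\,\square_H\,N$ is an equivalence from left $H$-comodules to left
$B$-modules in $\cC$. Therefore $M=A\,\square_H\,N$ for a subcomodule
$N\subseteq\Lambda^*$. An element of $\Lambda$ annihilated by $N$ is annihilated by all
symbols of $M$, and so is zero. Thus $N=\Lambda^*$ and $M=\aut I$.
\end{proof}

\begin{rem}
In \cite[Thm.~7.3]{ALP}, $H$ is cotriangular, $A$ has the induced cotriangular
structure, and $J$ is the calculus of this structure. That theorem identifies $\aut\sR$
with the elements of $B\ot\mathfrak X_J$ that vanish on $B$, and these are right
$B$-linear by the Leibniz rule. When the calculus is finite dimensional, part (iii) then
gives $\aut\sR=\aut{\pi(J)}$, and the brackets agree by \eqref{commV}. So that gauge Lie
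algebra is one of those in Theorem~\ref{thm:hom}.
\end{rem}

\section{The gauge Hopf algebra and its twisting}\label{sec:hopf}

We return to an arbitrary equivariant Hopf--Galois extension. We let $\cY$ be either
$\cZ$ or, when $\cC$ is braided, $\cC$ itself.

\begin{defi}\label{def:gc}
A \textbf{gauge coalgebra} is a coalgebra $C$ in $\cY$ with a morphism $C\ot A\to A$,
$c\ot a\mapsto c(a)$, in $\cC$, such that each map $c(\cdot)$ is $H$-colinear and
\begin{equation}\label{meas}
c(b)=\eps(c)\,b,\qquad c(aa')=\sw c1(a_\sigma)\,(\sw c2)^\sigma(a')
\end{equation}
for all $b\in B$ and $a,a'\in A$. Morphisms are the coalgebra maps in $\cY$ that
preserve the actions on $A$.
\end{defi}

The next proposition is Sweedler's construction \cite[Ch.~VII]{Swe} in the present
setting. We prove it in Appendix~\ref{app}.

\begin{prop}\label{prop:term}
There is a terminal gauge coalgebra $\cG=\cG^\cY_B(A)$. It is a bialgebra in $\cY$ that
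acts on $A$, and no nonzero coideal of $\cG$ in $\cY$ acts on $A$ by zero. If a gauge
coalgebra $C$ is a bialgebra acting on $A$, the morphism $C\to\cG$ is a bialgebra map.
\end{prop}

\subsection{The antipode}
For $c$ in a gauge coalgebra we define operators on $A\ot A$ by
$$
L_c(x\ot y):=c(x)\ot y,\qquad M_c(x\ot y):=x_\sigma\ot c^\sigma(y).
$$
By \eqref{meas} we have $c(ab)=c(a)b$ and $c(ba)=b_\sigma c^\sigma(a)$ for $b\in B$.
Hence both operators descend to $A\ot_BA$, and we may set
\begin{equation}\label{cbar}
g_c:=m\circ M_c\circ\vartheta:H\to A,\qquad \bar c\,(a):=g_c(\sw a1)\,\sw a0 .
\end{equation}
This formula is modelled on the inverse gauge transformation of \cite[Thm.~6.2]{ALP}.

\begin{lem}\label{lem:inv}
For any gauge coalgebra $C$ and $c\in C$,
\begin{equation}\label{conv}
\sw c1\circ\overline{\sw c2}=\eps(c)\,\id_A=\overline{\sw c1}\circ\sw c2 .
\end{equation}
The coalgebra $(C,\sigma\circ\Delta,\eps)$, with the action $c\ot a\mapsto\bar c\,(a)$,
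is a gauge coalgebra.
\end{lem}
\begin{proof}
The new action is a composition of morphisms in $\cC$, and
$\bar c\,(b)=g_c(1)b=\eps(c)b$. The naturality of $\sigma$ with respect to $\delta$
shows that $M_c$ commutes with the $H$-coaction on each tensor factor. Hence $g_c$ is
colinear, and so is $\bar c$ by Lemma~\ref{lem:symb}.

It follows that $\sw c1\circ\overline{\sw c2}$ has symbol
$h\mapsto f_{\sw c1}(\sw h2)\,g_{\sw c2}(\sw h1)$. Using \eqref{t2} and then
\eqref{meas},
$$
f_{\sw c1}(\sw h2)\,g_{\sw c2}(\sw h1)=m\big(L_{\sw c1}M_{\sw c2}\vartheta(h)\big)
=c(\tr h1\tr h2)=\eps(c)\eps(h)1 .
$$
This is the first equality in \eqref{conv}. For the second one, let $t=x\ot_By$ and
$z\in A$. Since the coproduct of $C$ is a morphism in $\cZ$, \eqref{meas} gives
$$
M_c(tz)=x_{\rho\sigma}\ot_B(\sw c1)^\sigma(y_\nu)\,(\sw c2)^{\rho\nu}(z)
=M_{\sw c1}(t_\sigma)\,(\sw c2)^\sigma(z).
$$
For $t=\vartheta(h)$ the last braiding is the flip, because $\vartheta$ is a morphism
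from a trivial object. By the colinearity of $\sw c2$ and by \eqref{t1} we obtain
$$
\overline{\sw c1}\big(\sw c2(a)\big)=g_{\sw c1}(\sw a1)\,\sw c2(\sw a0)
=m\,M_c\big(\vartheta(\sw a1)\sw a0\big)=m\,M_c(a\ot_B1)=\eps(c)\,a .
$$

It remains to prove the product rule. Define $\bar L$ and $\bar M$ on $A\ot A$ in the
same way as $L$ and $M$, using the new action. By \eqref{conv}, and again because
$\Delta$ is a morphism in $\cZ$, they are the inverses of $L$ and $M$ in the convolution
algebra $\Hom(C,\End(A\ot A))$. Condition \eqref{meas} reads $c\circ m=m\circ(L*M)_c$.
Convolving with the inverses on the two sides gives
$\bar c\circ m=m\circ(\bar M*\bar L)_c$, that is,
$$
\bar c\,(xy)=\big(\overline{\sw c2}(x)\big)_\sigma\;\overline{(\sw c1)^\sigma}(y)
=\overline{(\sw c2)_\sigma}(x_\rho)\;\overline{(\sw c1)^{\sigma\rho}}(y).
$$
The last step is the naturality of $\sigma$ with respect to the new action. This is
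\eqref{meas} for the coproduct $\sigma\circ\Delta$.
\end{proof}

The action of $\cG$ on $A$ need not be faithful, so \eqref{conv} does not yet give the
antipode axioms. We lift them to $\cG$ by dualizing the usual argument that they need
only be checked on generators.

\begin{thm}\label{thm:hopf}
For every Hopf algebra $K$ and every equivariant Hopf--Galois extension $B\subseteq A$,
the bialgebra $\cG^\cY_B(A)$ is a Hopf algebra in $\cY$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:inv} and terminality there is a morphism $\mathsf S:\cG\to\cG$ in
$\cY$ with
$$
\Delta\circ\mathsf S=(\mathsf S\ot\mathsf S)\circ\sigma\circ\Delta,\qquad
\eps\circ\mathsf S=\eps,\qquad \mathsf S(c)(a)=\bar c\,(a).
$$
Let $T=\mathsf S*\id$ and $T'=\id*\mathsf S$, and let $\eta$ be the unit of $\cG$. The
bialgebra axiom, the first identity above and the naturality of $\sigma$ give
\begin{align*}
\Delta T&=(m\ot m)(\mathsf S\ot\id\ot\mathsf S\ot\id)\,\sigma_{23}\sigma_{12}\,\Delta^3\\
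&=\big(\id\ot m(\mathsf S\ot\id)\big)(\sigma\ot\id)(\id\ot T\ot\id)\Delta^2,\\[.3em]
\Delta T'&=(m\ot m)(\id\ot\mathsf S\ot\id\ot\mathsf S)\,\sigma_{23}\sigma_{34}\,\Delta^3\\
&=\big(m(\id\ot\mathsf S)\ot\id\big)(\id\ot\sigma)(\id\ot T'\ot\id)\Delta^2,
\end{align*}
where $\Delta^n:\cG\to\cG^{\ot(n+1)}$ is the iterated coproduct. Write $T=P+\eta\eps$ and
$T'=P'+\eta\eps$. On the right hand sides the summand $\eta\eps$ contributes
$1\ot T(c)$ and $T'(c)\ot1$, respectively. Therefore
$$
\Delta P(c)\in P(\cG)\ot\cG+1\ot P(c),\qquad
\Delta P'(c)\in P'(c)\ot1+\cG\ot P'(\cG).
$$
Since also $\eps P=\eps P'=0$, the subobjects $P(\cG)$ and $P'(\cG)$ are coideals. By
\eqref{conv} they act on $A$ by zero. They vanish by Proposition~\ref{prop:term}, and so
$\mathsf S$ is an antipode.
\end{proof}

The two notions of gauge symmetry of \cite{ALP} are both found inside this Hopf algebra.

\begin{cor}\label{cor:prim}
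Let $\cG=\cG^\cY_B(A)$.
\begin{enumerate}[(i)]
\item The coalgebra maps $\kk\to\cG$ in $\cY$ correspond to the $H$-comodule algebra
endomorphisms of $A$ in $\cC$ that are the identity on $B$. These form a group.
\item The space $\Prim(\cG)$ of primitive elements is the terminal module of gauge
derivations in $\cY$. It is $\aut\sR$ when $\cY$ is the category of modules over a
quasitriangular $(K,\sR)$, and it is $\Ef$ in the setting of \S\ref{sec:hom} with
$\cY=\cZ$.
\item If $\cY$ is the category of modules over a triangular $(K,\sR)$ and $\kk$ has
characteristic zero, the enveloping algebra $\mathcal U(\aut\sR)$ is a braided Hopf
subalgebra of $\cG$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is the universal property for $C=\kk$, the inverse being given by the antipode.

For (ii), $\Prim(\cG)$ is a module of gauge derivations by \eqref{meas}. If $V\in\cY$ is
any such module, $\kk1\oplus V$ is a gauge coalgebra, with $V$ primitive and $1$ acting
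as the identity. Its unique morphism to $\cG$ sends $1$ to $1$, and hence $V$ to
$\Prim(\cG)$. Every morphism $V\to\Prim(\cG)$ arises in this way. The two modules named
in the statement are also terminal, the first one by its definition and the second one
by Theorem~\ref{thm:hom}(i).

For (iii), $\mathcal U(\aut\sR)$ is a gauge coalgebra and a bialgebra acting on $A$
\cite[Prop.~5.4, Prop.~5.11]{ALP}, so it maps to $\cG$. It is connected, and in
characteristic zero its primitive elements are those of $\aut\sR$ (\cite{Kha}, see
\cite[Rem.~5.5]{ALP}). By (ii) the map is injective on them. A coalgebra map from a
connected coalgebra that is injective on primitive elements is injective
\cite[Lem.~5.3.3]{Mon}.
\end{proof}

We do not claim that $\cG$ contains an enveloping algebra of $\aut I$ when the braiding
is not symmetric: the identities \eqref{comm} and \eqref{commV} hold between operators
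on $A$, and not in $\cG$.

\subsection{Twist deformations}
Let $\cC$ be the category of $K$-modules and let $\sF$ be a twist of $K$, with inverse
$\bar\sF^\alpha\ot\bar\sF_\alpha$. There is a monoidal equivalence $X\mapsto X_\sF$ from
$K$-modules to $K_\sF$-modules. In the quasitriangular case it is braided for $\sR$ and
$\sR_\sF=\sF_{21}\sR\bar\sF$ \cite[\S4]{ALP}. It always induces a braided equivalence of
the centres, so in both cases we have a braided equivalence $\cY\to\cY_\sF$. One can
also deform $A$ with a $2$-cocycle $\gamma$ on $H$; the result is the
$H_\gamma$-comodule algebra $A_\gamma$ with product
$a\bullet a'=\sw a0\sw{a'}0\,\bar\gamma(\sw a1\ot\sw{a'}1)$. Both deformations preserve
the Hopf--Galois property (see \cite[\S6.2, \S8]{ALP}).

\begin{prop}\label{prop:twist}
There are isomorphisms of braided Hopf algebras
$$
\cG^\cY_B(A)_\sF\simeq\cG^{\cY_\sF}_{B_\sF}(A_\sF),\qquad
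\cG^\cY_B(A)\simeq\cG^\cY_B(A_\gamma).
$$
Under the first one, $c$ acts on $A_\sF$ by
$a\mapsto(\bar\sF^\alpha\trl c)(\bar\sF_\alpha\trl a)$.
\end{prop}
\begin{proof}
The conditions in Definition~\ref{def:gc} are equalities between morphisms of $\cC$.
These are built from the action, the coalgebra structure, $\sigma$, the product of $A$,
the coaction $\delta$ and the inclusion of $B$. The equivalence carries these data to
the corresponding ones for $A_\sF$; for $\delta$ we use that $\sF$ acts as the identity
on $X\ot H$. We thus get an equivalence between the two categories of gauge coalgebras,
which preserves terminal objects and tensor products. This gives the first isomorphism
and the formula for the action.

For the second one, \eqref{meas} for the product of $A$ implies \eqref{meas} for
$\bullet$, because the maps $c(\cdot)$ and $\sigma$ commute with the $H$-coaction. The
converse follows by twisting back with $\bar\gamma$. So $A$ and $A_\gamma$ have the same
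gauge coalgebras.
\end{proof}

For triangular $K$, the restriction of the first isomorphism to primitive elements is
\cite[Prop.~8.1]{ALP}. For $K=\kk$, the restriction of the second one to group-like
elements is \cite[Prop.~6.4]{ALP}.

\section{Gauge transformations on quantum flag manifolds}\label{sec:ex}

Let $\kk=\mathbb C$ and let $q>0$, $q\neq1$. Let $G$ be a simply connected simple group
or $GL(n)$. Let $L\subset G$ be the Levi subgroup of a proper subset $\Pi_L$ of the
simple roots, with Lie algebra $\mathfrak l$. We consider the restriction map
$$
\pi:A=\cO_q(G)\longrightarrow H=\cO_q(L),\qquad B=\cO_q(G/L),
$$
and refer to \cite{KS} for the representation theory of these quantum groups. Both Hopf
algebras are cosemisimple, and their irreducible comodules have the classical
characters. The canonical map is surjective and $H$ is cosemisimple, so $B\subseteq A$
is a faithfully flat Hopf--Galois extension \cite[Thm.~I]{Schn}.

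The category $\cC$ of $A$-comodules has two standard braidings, given by the universal
$R$-matrix and by its flipped inverse. The direct analogue of $\aut\sR$ is then
$\Prim(\cG^\cC_B(A))$. The classical gauge Lie algebra is infinite dimensional, but this
space is not.

\begin{prop}\label{prop:nogo}
For either standard braiding, $\Prim(\cG^\cC_B(A))$ is a trivial comodule whose
dimension is that of the centre of $\mathfrak l$.
\end{prop}
\begin{proof}
The braiding endows a comodule with the action $v\trr a=r(\sw v{-1}\ot a)\sw v0$. Up to
Cartan factors, $r$ is the evaluation on a series $\sum_{\beta\geq0}\Theta_\beta$, where
$\Theta_\beta$ has weight $(\beta,-\beta)$ and $\Theta_{\alpha_i}$ is a nonzero multiple
of $E_i\ot F_i$. For the other braiding, interchange $E_i$ with $F_i$, and highest with
lowest weights, in what follows.

Let $V$ be a module of gauge derivations in $\cC$. By Theorem~\ref{thm:hom}(i) it
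satisfies \eqref{fact}. Applying $\eps$ we obtain
\begin{equation}\label{rz}
\eps\big(f_v(\pi(a)h)\big)=r\big(f_v(h)\ot a\big),\qquad a\in A,\ h\in H^+ .
\end{equation}
Let $Z\subseteq A$ be the span of all the $f_v(h)$. It is a left coideal, and
$r(Z\ot\ker\pi)=0$ by \eqref{rz}. It is also a sum of images of the comodule
$(H,\Ad)$. So it is stable under the action $x\trl z=\sw z1\langle x,\sw z2\rangle$ of
$U_q(\mathfrak l)$, and its weights lie in $\mathbb Z\Pi_L$.

Let $\alpha_i\notin\Pi_L$. Choose a matrix coefficient $a$ between two weight vectors
with $\langle F_i,a\rangle\neq0$. Then $a$ vanishes on all elements of the quantized
enveloping algebra of weight other than $-\alpha_i$, and in particular $\pi(a)=0$. The
space $Z$ is spanned by elements $z$ that are homogeneous for the left and the right
action of the maximal torus. For these, $r(z\ot a)$ is a nonzero multiple of
$\langle E_i,z\rangle$. Thus $\langle E_i,Z\rangle=0$, and $E_i\trl Z=0$ because $Z$ is
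a left coideal.

A highest weight vector for $U_q(\mathfrak l)$ in $Z$ is therefore annihilated by all
the $E_i$, and its weight is dominant for $G$. The inverse Cartan matrix of a connected
Dynkin diagram has strictly positive entries, so the only dominant weight in
$\mathbb Z\Pi_L$ is zero. The vector is then invariant, that is, a scalar. Such vectors
generate $Z$, and hence $Z\subseteq\mathbb C1$.

Thus each $f_v$ is an $\Ad$-invariant functional on $H$, and by \eqref{rz} it is an
$\eps$-derivation. Conversely, every such functional is the symbol of an $A$-colinear
vertical equivariant derivation of $A$. These functionals therefore form the terminal
module of gauge derivations in $\cC$, which is $\Prim(\cG^\cC_B(A))$ by
Corollary~\ref{cor:prim}. An invariant functional is given by one scalar $f_\mu$ for each
irreducible $H$-comodule $\mu$. It is an $\eps$-derivation if and only if
$f_\nu=f_\mu+f_{\mu'}$ whenever $\nu$ occurs in $\mu\ot\mu'$. These equations do not
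depend on $q$, and for $q=1$ their solutions are the $L$-invariant elements of
$\mathfrak l$.
\end{proof}

With the Yetter--Drinfeld braiding the classical gauge transformations are recovered.

\begin{prop}\label{prop:size}
Let $L$ be a maximal torus of $G$, or let $G=GL(n)$ with $L$ arbitrary. There is a
calculus $I$ on $H$, of dimension $\dim L$, such that the quantum Lie algebra of braided
derivations $\aut I$ contains every irreducible representation with the same
multiplicity as the gauge Lie algebra of the classical bundle $G\to G/L$.
\end{prop}
\begin{proof}
The Peter--Weyl decomposition $A\simeq\bigoplus_\lambda W_\lambda^*\ot W_\lambda$ gives
$$
\aut I\simeq\bigoplus\nolimits_\lambda W_\lambda^*\ot\Hom^H(\Lambda,W_\lambda).
$$
The same holds for the algebraic sections of the classical adjoint bundle, with
$\mathfrak l^*$ in place of $\Lambda$. The multiplicities depend only on characters, so
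it suffices to find $I$ such that $\Lambda$ has the character of $\mathfrak l^*$. For a
torus take $I=(H^+)^2$.

For $G=GL(n)$ one has $H=H_1\ot\dots\ot H_s$ with $H_j=\cO_q(GL(n_j))$. Each factor has a
calculus $I_j$ for which $\Lambda_j$ is the tensor product of the vector comodule with
its dual (\cite{Jur}, \cite[Ch.~14]{KS}). Let $p_j:H\to H_j$ be the projections and let
$I=\bigcap_jp_j^{-1}(I_j)$. The map $H^+\to\bigoplus_j\Lambda_j$ has kernel $I$. It is
surjective, because $H_j^+$ is mapped onto the summand $\Lambda_j$. Hence
$\Lambda\simeq\bigoplus_j\Lambda_j$ has the required character.
\end{proof}

\begin{ex}{\it The $q$-monopole.}
Let $A=\cO_q(SL(2))$ and $H=\mathbb C[t,t^{-1}]$, so that $B$ is the standard Podle\'s
sphere. For $\lambda>0$ consider the one dimensional calculus $I=(t-1)(t-\lambda)H$. Set
$[n]=(\lambda^n-1)/(\lambda-1)$, with $[n]=n$ if $\lambda=1$. Let $\partial(a)=[n]\,a$
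when $\delta(a)=a\ot t^n$. Since $\Ad$ is trivial,
$$
\aut I=B\,\partial .
$$
Let $\zeta$ be the character of $A$ given by $\pi$ followed by the evaluation at
$t=\lambda$. By \eqref{str} and \eqref{fact}, the coaction on $B\partial$ is that of $B$
and
$$
(b\,\partial)\trr a=S^{-1}(\sw a3)\,b\,\sw a1\,\zeta(\sw a2)\,\partial .
$$
Every $b\partial$ is thus a braided derivation. By Proposition~\ref{prop:nogo}, the
$R$-matrix braiding allows only the constant multiples of $\partial$, with $\lambda=1$.

The symbols take values in $B$, so the bracket \eqref{br} is zero and the gauge algebra
is abelian, as in the classical case:
$$
b\partial\circ b'\partial=(b'\partial)_\sigma\circ(b\partial)^\sigma .
$$
The ordinary commutator is instead $(bb'-b'b)\,\partial^2$. The symbol of $\partial^2$
takes the value $\lambda(1+\lambda)$ on $(t-1)(t-\lambda)$, so this commutator is not in
$B\partial$ unless $b$ and $b'$ commute.
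\end{ex}

\appendix

\section{Proof of Proposition \ref{prop:term}}\label{app}

Let $\kappa$ be an infinite cardinal with $\kappa\geq\dim K$. Call a vector space small
if its dimension is at most $\kappa$. A small subspace of a gauge coalgebra $C$ is
contained in a small subobject in $\cY$, and also in a small subcoalgebra. Alternating
these two enlargements countably many times, we see that it is contained in a small
gauge subcoalgebra. Thus $C$ is the directed union of its small gauge subcoalgebras.

Let $W$ be the direct sum of a set of representatives of the isomorphism classes of
small gauge coalgebras. Let $N\subseteq W$ be the sum of all the coideals in $\cY$ that
act on $A$ by zero. Then $\cG:=W/N$ is a gauge coalgebra. No nonzero coideal of $\cG$ in
$\cY$ acts by zero, because its preimage in $W$ would be contained in $N$.

Let $\varphi,\varphi':C\to\cG$ be morphisms of gauge coalgebras. The image of
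$\varphi-\varphi'$ is a subobject that acts by zero and is annihilated by $\eps$. It is
a coideal, since
$$
\Delta\circ(\varphi-\varphi')
=\big((\varphi-\varphi')\ot\varphi+\varphi'\ot(\varphi-\varphi')\big)\circ\Delta .
$$
Hence $\varphi=\varphi'$. Every small gauge subcoalgebra of $C$ maps to $\cG$, and by
uniqueness these maps glue to a morphism $C\to\cG$. So $\cG$ is terminal.

Given gauge coalgebras $C$ and $C'$, let the braided tensor product coalgebra $C\ot C'$
act by $(c\ot d)(a)=c(d(a))$. This action is a morphism in $\cC$, is $H$-colinear, and
is given by the counit on $B$. By \eqref{meas} and the naturality of $\sigma$,
\begin{align*}
c\big(d(aa')\big)
&=\sw c1\big((\sw d1(a_\sigma))_\rho\big)\;(\sw c2)^\rho\big((\sw d2)^\sigma(a')\big)\\
&=\sw c1\big((\sw d1)_\rho(a_{\sigma\nu})\big)\;
(\sw c2)^{\rho\nu}\big((\sw d2)^\sigma(a')\big).
\end{align*}
This is \eqref{meas} for the coproduct
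$c\ot d\mapsto\sw c1\ot(\sw d1)_\rho\ot(\sw c2)^\rho\ot\sw d2$. Thus $C\ot C'$ is a gauge
coalgebra, and so is $\kk$ acting by scalars. Terminality gives coalgebra maps
$m:\cG\ot\cG\to\cG$ and $\eta:\kk\to\cG$ that preserve the actions. Associativity and
unitality are equalities between morphisms of gauge coalgebras with target $\cG$, and so
they hold by uniqueness. The same argument shows that $C\to\cG$ preserves product and
unit when $C$ is a bialgebra acting on $A$. \qed

\end{document}
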